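\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\title{Stationary Bohmian superposition in arbitrary potentials:\\ modulation laws uniform in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two stationary Bohmian branches of nearly equal energy have recently been described by an Ermakov--Pinney mean amplitude and a forced Mathieu--Hill difference amplitude. That description is of first order, and its spectral form is confined to weak modulation in a constant potential. We treat any modulation depth and any locally integrable limit-point potential, with bounds valid on the whole half-line. After closing the hierarchy exactly, we determine when neighbouring branches remain close. Their mean-square dispersion, maximised over position, lies between $1-\av{t^2}$ and $1-\av{t}^2$, where $t$ is a transmission amplitude evaluated at the origin. Consequently, almost every energy in the absolutely continuous support has exactly one coherent carrier branch, and almost every other energy has none. If the Weyl function is locally H\"older continuous, every branch obeys an explicit amplitude and phase modulation law over arbitrarily many beats. The amplitude error is independent of position and has the optimal order in the detuning. We also obtain the limiting size of the difference amplitude in closed form, and show that the pointwise bounds fail without a regularity assumption.

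\vspace{1pc}
\noindent\textbf{Keywords:} Bohmian mechanics; stationary superposition; Ermakov--Pinney equation; Hill equation; Weyl function; hyperbolic metric
\end{abstract}

\section{Introduction}

A current-carrying stationary state $Re^{iS/\hbar}$ in one dimension is determined, up to a constant phase, by its amplitude and its current \cite{Bohm,Holland}. The amplitude solves an Ermakov--Pinney equation and the phase follows by quadrature \cite{Ermakov,Milne,Pinney}. At a fixed energy, any two amplitudes are tied together by an invariant \cite{Lewis}. At different energies the invariant is lost, and it is no longer clear that two branches share a common envelope on which they can be superposed.

Aruna Kumar \cite{Kumar} approached this problem by assuming that the difference $\rho$ of two near-degenerate amplitudes is small compared with their mean $R_m$. To first order, $R_m$ then solves an Ermakov--Pinney equation and $\rho$ solves a forced Hill equation. For a constant potential and weak modulation, a Fourier--Bessel representation was also derived. No error bound was given, and the assumption $|\rho|\ll R_m$ was not examined.

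Here we determine when that assumption holds and find the law that replaces it when it fails. The difficulty is that a small detuning acts over an unbounded distance, so estimates obtained by integrating in $x$ deteriorate as $x$ grows. We use analyticity in the energy instead. Table~\ref{tab:outline} lists the steps.

\begin{table}[h]
\centering
\caption{Results and their hypotheses. The modulation depth is unrestricted throughout.}
\label{tab:outline}
\begin{tabular}{p{0.22\linewidth}p{0.30\linewidth}p{0.38\linewidth}}
\hline
\textbf{Level} & \textbf{Hypothesis} & \textbf{Result}\\
\hline
Hierarchy & Any potential and detuning & Exact linear system \eqref{eq:hier}\\
Coherence & Any potential and linewidth & Two-sided bound \eqref{eq:main}, with limit \eqref{eq:limit}\\
Common envelope & Locally regular Weyl function & Bounds \eqref{eq:holder}, \eqref{eq:lip}, uniform in $x$\\
Modulation & As above & Amplitude law \eqref{eq:amp}, phase law \eqref{eq:phase}\\
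Difference amplitude & As above & Closed form \eqref{eq:size}\\
\hline
\end{tabular}
\end{table}

Related questions have been studied in other settings. The mismatch of two envelopes of one equation, and its first-order response to a perturbation, are classical in accelerator optics \cite{CS,SSE}. For general potentials, Eichinger, Luki\'c and Simanek \cite{ELS} proved a scaling limit for transfer matrices at nearby energies whenever the Weyl function has a boundary value. In the present language, their theorem covers a bounded number of beats and gives no rate. Bessonov and Denisov \cite{BD} bounded the oscillation of all Schur iterates of a measure on the circle, which is the discrete analogue of a bound uniform in $x$. They assume the Szeg\H{o} condition, which excludes spectral gaps. Our bounds cover all beats and need no global spectral condition.

Two ideas are borrowed. Transporting a constant approximation of the Weyl function by hyperbolic isometries is due to Breimesser and Pearson \cite{BP}; see also Remling \cite{Remling}. Multiplying a forward and a backward Schur function follows Khrushchev \cite{Khrushchev}. To our knowledge, the resulting inequalities \eqref{eq:main} and \eqref{eq:grad}, and the uniform laws drawn from them, are new.

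Section~\ref{sec:two} sets up the geometry and the exact hierarchy. Section~\ref{sec:carrier} proves the main bounds, and Section~\ref{sec:mod} turns them into modulation laws. Section~\ref{sec:ex} treats particular potentials. Sections~\ref{sec:sum} and \ref{sec:con} give a summary and conclusions, and four calculations are placed in the appendix.

\section{Two stationary branches in an arbitrary potential}
\label{sec:two}

\subsection{Amplitude--phase geometry}

Put $\lambda=2mE/\hbar^2$ and $q=2mV/\hbar^2$, so that
\begin{equation}
\label{eq:schr}
-\psi''+q\psi=\lambda\psi,\qquad x\ge0 .
\end{equation}
Throughout, $q$ is real, locally integrable on $[0,\infty)$ and in the limit-point case at infinity. The last condition holds, for example, whenever $q$ is bounded below. A \emph{branch} is a solution $\psi=Re^{iS/\hbar}$ with positive reduced current $c=\im(\bar\psi\psi')$. Negative currents are obtained by conjugation. A branch has no zeros, and
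\begin{equation}
\label{eq:EP}
R''+(\lambda-q)R=\frac{c^2}{R^3},\qquad \frac{S'}{\hbar}=\frac{c}{R^2}.
\end{equation}
Up to a constant factor, its local state is the point
\[
z(x)=\frac{\psi'}{\psi}=\frac{R'}{R}+i\,\frac{c}{R^2}
\]
of the upper half-plane $\Cp$.

Let $d$ be the distance of the hyperbolic metric $|dz|/\im z$, and let
\[
p(z,\tilde z)=\frac{|z-\tilde z|}{|z-\overline{\tilde z}|}=\tanh\frac{d(z,\tilde z)}2 .
\]
The function $p$ is also a metric \cite{Garnett}. We set $p=1$ when an argument is real or infinite. Two standard relations are
\begin{equation}
\label{eq:hyp}
\Bigl|\ln\frac{\im z}{\im\tilde z}\Bigr|\le d(z,\tilde z),\qquad
|z-\overline{\tilde z}|^2=4\,\im z\,\im\tilde z\,\cosh^2\frac{d(z,\tilde z)}2 .
\end{equation}
For two branches with equal currents, the first gives
\begin{equation}
\label{eq:ampp}
\frac{|R-\tilde R|}{R+\tilde R}\le\tanh\frac{d(z,\tilde z)}4\le p(z,\tilde z).
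\end{equation}

For a complex energy $\zeta$, let $T_{x,\zeta}$ be the M\"obius map that sends $\psi'/\psi$ at $0$ to $\psi'/\psi$ at $x$. Its coefficients are entire in $\zeta$, with determinant one. At real energies they are real, so $T_{x,\lambda}$ preserves $\Cp$, $d$ and $p$. At complex energies every solution satisfies
\begin{equation}
\label{eq:green}
\bigl(\im\bar\psi\psi'\bigr)'=-\im\zeta\,|\psi|^2 .
\end{equation}

\subsection{Exact mean--difference hierarchy}

Take two branches with currents $c_1,c_2$ and energies
\[
\lambda_j=\lambda_m+\delta_j,\qquad \delta_1=-\delta_2=\delta=\frac{m(E_1-E_2)}{\hbar^2}\ge0 .
\]
Let $R_m$ be the amplitude of any branch at the mean energy $\lambda_m$, with current $c$. Define
\[
\rho_j=\frac{R_j^2-R_m^2}{2R_m},\qquad
I_j=(R_mR_j'-R_m'R_j)^2+\Bigl(\frac{cR_j}{R_m}-\frac{c_jR_m}{R_j}\Bigr)^2 .
\]
To first order, $\rho_j$ equals $R_j-R_m$. The calculation in Appendix~\ref{app:hier} gives, with no approximation,
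\begin{equation}
\label{eq:hier}
\boxed{\begin{aligned}
\rho_j''+\Bigl[\lambda_m-q+2\delta_j+\frac{3c^2}{R_m^4}\Bigr]\rho_j&=\frac{2c(c_j-c)+I_j}{R_m^3}-\delta_jR_m,\\
I_j'&=-2\delta_jR_m^4\Bigl(\frac{\rho_j}{R_m}\Bigr)'.
\end{aligned}}
\end{equation}
This system is linear in $(\rho_j,I_j)$, which reflects the classical third-order linear equation for $R^2$ \cite{Appell}. At zero detuning, $I_j$ is an Ermakov--Lewis invariant. Taking $c=(c_1+c_2)/2$ and deleting the terms $2\delta_1\rho_1$ and $I_1$ gives the Hill equation of \cite{Kumar}.

\paragraph{Implications for the first-order reduction.}
The deleted terms matter at large $x$. For a constant potential, the mean branch used in \cite{Kumar} is
\begin{equation}
\label{eq:eps}
\psi_m=\sqrt A\,\bigl(\cos kx+i\sqrt{1+\varepsilon}\,\sin kx\bigr),\qquad R_m^2=A(1+\varepsilon\sin^2kx),
\end{equation}
with $k^2=\lambda_m-q$. If $\varepsilon\delta\ne0$, every solution of the truncated Hill equation is unbounded (Appendix~\ref{app:hier}). The true amplitudes are bounded whenever $\lambda_2>q$. Statements about the whole half-line therefore need a different method.

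\section{Carrier branches and coherence on the half-line}
\label{sec:carrier}

\subsection{The Weyl carrier}

We use the following facts from Weyl theory \cite{Teschl}. For $\zeta\in\Cp$, equation \eqref{eq:schr} has a square-integrable solution, unique up to a factor. Its logarithmic derivative $M_x(\zeta)$ at $x$ is a holomorphic map $\Cp\to\Cp$, and $M_x(\zeta)=T_{x,\zeta}M(\zeta)$, where $M=M_0$ is the Weyl function. As $x\to\infty$, the discs $T_{x,\zeta}^{-1}\Cp\subset\Cp$ shrink to the point $M(\zeta)$. The limit $M(\lambda)=M(\lambda+i0)$ exists and is finite for almost every real $\lambda$. The set
\[
\Sigma=\{\lambda:\ M(\lambda)\text{ exists and lies in }\Cp\}
\]
is an essential support of the absolutely continuous spectrum.

For $\lambda\in\Sigma$, the \emph{carrier} $\varphi=we^{i\theta}$ is the branch with unit current, $\theta(0)=0$ and $z(0)=M(\lambda)$. Thus
\[
\varphi'/\varphi=M_x(\lambda),\qquad \theta'=w^{-2}=\im M_x(\lambda).
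\]

We compare $M_x$ with a family launched from the origin. Let $N(\zeta)$ be holomorphic near the closed \emph{lower} half-plane and take values in $\Cp$ there. A constant is the main example. Put $N_x(\zeta)=T_{x,\zeta}N(\zeta)$. For $\im\zeta\le0$, the current is nondecreasing in $x$ by \eqref{eq:green}. Hence $N_x$ is holomorphic in the lower half-plane, is continuous up to the real axis, and takes values in $\Cp$.

Fix $x$ and a point $Z\in\Cp$, and write $\kappa_Z(z)=(z-Z)/(z-\bar Z)$. The functions
\begin{equation}
\label{eq:fg}
f(\zeta)=\kappa_Z\bigl(M_x(\zeta)\bigr),\qquad g(\zeta)=\overline{\kappa_Z\bigl(N_x(\bar\zeta)\bigr)}
\end{equation}
both map $\Cp$ holomorphically into the unit disc. On the real axis, $|f|=p(M_x,Z)$ and $|g|=p(N_x,Z)$. Since $T_{x,\lambda}$ is an isometry, for almost every real $\lambda$ we have
\begin{equation}
\label{eq:key}
\frac{|f-\bar g|}{|1-fg|}=p\bigl(M_x(\lambda),N_x(\lambda)\bigr)=p\bigl(M(\lambda),N(\lambda)\bigr).
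\end{equation}
Off $\Sigma$, all three members equal one. The last member does not depend on $x$. Where it is small, a holomorphic function is close to an antiholomorphic one, and we shall see that this forces both to be nearly constant.

\subsection{Coherence in an arbitrary potential}

Let $N\in\Cp$ be constant, so that branches of all energies are launched with the same data. Give the energy a Lorentzian line shape with centre $\lambda_0$ and half-width $\gamma>0$:
\[
\av{F}=\frac1\pi\int_{\mathbb R}\frac{\gamma\,F(\lambda)}{(\lambda-\lambda_0)^2+\gamma^2}\,d\lambda .
\]
This is the Poisson integral at $\zeta_0=\lambda_0+i\gamma$. Define the \emph{dispersion} of the branches at $x$ by
\[
D(x)=\inf_{Z\in\Cp}\av{p\bigl(N_x(\lambda),Z\bigr)^2},
\]
and put
\[
t(\lambda)=\sqrt{1-p(M(\lambda),N)^2}=\frac{2\sqrt{\im M(\lambda)\,\im N}}{|M(\lambda)-\bar N|}.
\]
For $N=ik$, the quantity $t^2$ is the probability of transmission into the half-line from a uniform lead with wave number $k$.

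\paragraph{Upper bound.}
Choose $Z=N_x(\bar\zeta_0)$ in \eqref{eq:fg}, so that $g(\zeta_0)=0$. With $h=fg$, the function
\[
P=\re\frac{1+h}{1-h}=\frac{1-|h|^2}{|1-h|^2}
\]
is positive and harmonic, and $P(\zeta_0)=1$. A positive harmonic function dominates the Poisson integral of its boundary values, so $\av P\le1$.

Let $G=\max(|f|,|g|)$. Since $\min(|f|,|g|)\ge|h|$, equation \eqref{eq:key} gives
\[
t^2=\frac{(1-|f|^2)(1-|g|^2)}{|1-h|^2}\le(1-G^2)\,P .
\]
By the Cauchy--Schwarz inequality, $\av t^2\le\av{1-G^2}\av P\le1-\av{G^2}$. Therefore, for every $x\ge0$,
\begin{equation}
\label{eq:upper}
\av{\max\bigl\{p(M_x(\lambda),Z),\,p(N_x(\lambda),Z)\bigr\}^2}\le1-\av t^2 .
\end{equation}

\paragraph{Lower bound.}
Take any $x_n\to\infty$ and any $Z_n\in\Cp$, and set
\[
F_n(\zeta)=\kappa_N\bigl(T_{x_n,\zeta}^{-1}Z_n\bigr),\qquad F(\zeta)=\kappa_N\bigl(M(\zeta)\bigr).
\]
These functions are holomorphic in $\Cp$ and bounded by one. On the real axis, the isometry property gives $|F_n|=p(N_{x_n}(\lambda),Z_n)$, while $|F|^2=1-t^2$.

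Because the Weyl discs shrink, $F_n\to F$ at every point of $\Cp$. Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so the boundary values converge weak-$*$ in $L^\infty$. In particular $\av{F_n\bar F}\to\av{|F|^2}$, and the Cauchy--Schwarz inequality yields $\liminf\av{|F_n|^2}\ge\av{|F|^2}$.

The sequences $x_n$ and $Z_n$ were arbitrary. We have thus proved, for every potential, every $N\in\Cp$, every $\lambda_0$ and every $\gamma>0$, that
\begin{equation}
\label{eq:main}
\boxed{\;1-\av{t^2}\ \le\ \liminf_{x\to\infty}D(x)\ \le\ \sup_{x\ge0}D(x)\ \le\ 1-\av t^2 .\;}
\end{equation}

The outer members differ only by the variance of $t$. The measurable function $M$ is approximately continuous at almost every $\lambda_0$. Each such point is a Lebesgue point of the bounded functions $t$ and $t^2$, for all $N$ at once, and their Poisson integrals converge there. Hence, for almost every $\lambda_0\in\mathbb R$ and every $N\in\Cp$,
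\begin{equation}
\label{eq:limit}
\boxed{\;\lim_{\gamma\to0}\ \sup_{x\ge0}D(x)=
\begin{cases}
\tanh^2\bigl[\tfrac12 d(N,M(\lambda_0))\bigr],&\lambda_0\in\Sigma,\\[2pt]
1,&\lambda_0\notin\Sigma .
\end{cases}\;}
\end{equation}
In particular, both bounds in \eqref{eq:main} are attained in the narrow-line limit.

\paragraph{Implications for the near-degenerate assumption.}
Draw $\lambda_1$ and $\lambda_2$ independently from the Lorentzian line. Their mean $\lambda_m$ has the same distribution, because the Cauchy law is stable. Let $z_1,z_2,z_m$ be the states at $x$ of the three branches launched with $N$, and let $\mathbb E$ denote expectation. Then
\[
\mathbb E\,p(z_j,z_m)^2\le4D(x),\qquad D(x)\le\mathbb E\,p(z_1,z_2)^2\le4D(x).
\]
The upper bounds follow from the triangle inequality, and the lower bound from the choice $Z=z_2$. For equal currents, \eqref{eq:ampp} then gives
\[
\sup_{x\ge0}\ \mathbb E\Bigl(\frac{R_1-R_2}{R_1+R_2}\Bigr)^2\le4\bigl(1-\av t^2\bigr).
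\]
Call the launch \emph{coherent} if $\sup_x\mathbb E\,p(z_1,z_2)^2\to0$ as $\gamma\to0$. By \eqref{eq:limit}, for almost every $\lambda_0$, \emph{a launch is coherent if and only if $\lambda_0\in\Sigma$ and $N=M(\lambda_0)$}. Up to a constant factor, the carrier is the only coherent branch.

\subsection{Pointwise bounds at fixed detuning}

We now remove the average over energies. For $\lambda_1,\lambda_2,\lambda_m\in\Sigma$, define the \emph{carrier mismatch}
\begin{equation}
\label{eq:eta}
\eta=\max_{j=1,2}\ \sup_{x\ge0}\ d\bigl(M_x(\lambda_j),M_x(\lambda_m)\bigr).
\end{equation}

Allow $N$ to depend on the energy again. Fix $\zeta\in\Cp$ and choose $Z=M_x(\zeta)$ in \eqref{eq:fg}, so that $|f'(\zeta)|=|\partial_\zeta M_x|/(2\im M_x)$. Cauchy's formula for bounded holomorphic functions gives
\[
f'(\zeta)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(\lambda)}{(\lambda-\zeta)^2}\,d\lambda,
\qquad
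\int_{\mathbb R}\frac{g(\lambda)}{(\lambda-\bar\zeta)^2}\,d\lambda=0 .
\]
By the conjugate of the second identity, $f$ may be replaced by $f-\bar g$ in the first integral. Equation \eqref{eq:key} gives $|f-\bar g|\le2p(M,N)$. Hence, for every potential, every $\zeta\in\Cp$ and every $N$ as in Section~3.1,
\begin{equation}
\label{eq:grad}
\boxed{\;\sup_{x\ge0}\frac{|\partial_\zeta M_x(\zeta)|}{\im M_x(\zeta)}\le\frac2\pi\int_{\mathbb R}\frac{p\bigl(M(\lambda),N(\lambda)\bigr)}{|\lambda-\zeta|^2}\,d\lambda .\;}
\end{equation}
The left side is the hyperbolic speed of $M_x$ as the energy varies. A different $N$ may be used at each $\zeta$.

Let $J\subset\Sigma$ be an open interval, and let $J_0\subset J$ be a compact interval containing $\lambda_1$ and $\lambda_2$. Suppose that $M$ is H\"older continuous on $J$ with exponent $\alpha\in(0,1)$. Since $p\le1$, there is a constant $H$ such that
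\[
p\bigl(M(\lambda),M(s)\bigr)\le H|\lambda-s|^\alpha\qquad\text{for all }s\in J_0\text{ and almost all }\lambda\in\mathbb R .
\]
At $\zeta=s+iy$, take $N=M(s)$. The right side of \eqref{eq:grad} is then at most
\[
\frac{2H}\pi\int_{\mathbb R}\frac{|u|^\alpha\,du}{u^2+y^2}=\frac{2H\,y^{\alpha-1}}{\cos(\pi\alpha/2)} .
\]
Integrating along the three segments $\lambda_m\to\lambda_m+i\delta\to\lambda_j+i\delta\to\lambda_j$ gives
\begin{equation}
\label{eq:holder}
\boxed{\;\eta\le\frac{2H\,(1+2/\alpha)}{\cos(\pi\alpha/2)}\;\delta^{\alpha}\qquad\text{if }M\in C^{\alpha}(J).\;}
\end{equation}
If $M$ has a H\"older continuous derivative on $J$, a rational $N$ can match it to first order. Appendix~\ref{app:lip} shows that then
\begin{equation}
\label{eq:lip}
\boxed{\;\eta\le K\delta\qquad\text{if }M\in C^{1,\alpha}(J),\;}
\end{equation}
with an explicit $K$ that depends only on $J_0$ and on $M$ near $J_0$.

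Neither exponent can be improved, because the term $x=0$ in \eqref{eq:eta} already measures the variation of $M$ itself. Nothing is assumed about the spectrum outside $J$.

\section{Modulation laws and spectral representation}
\label{sec:mod}

\subsection{Amplitude and phase modulation}

Let $\varphi_j=w_je^{i\theta_j}$ and $\varphi_m=w_me^{i\theta_m}$ be the carriers at $\lambda_j,\lambda_m\in\Sigma$. Any branch at $\lambda_j$ has the form
\begin{equation}
\label{eq:ab}
\psi_j=\sqrt{c_j}\,(a_j\varphi_j+b_j\bar\varphi_j),\qquad |a_j|^2-|b_j|^2=1 .
\end{equation}
Substitution gives $p(z_j,M_x(\lambda_j))=|b_j/a_j|$. Thus $|b_j/a_j|=\tanh(r_j/2)$, where
\[
r_j=d\bigl(z_j(0),M(\lambda_j)\bigr)
\]
is the \emph{modulation depth}. Put $\chi_j=2\theta_j+\arg(a_j\bar b_j)$, with $\arg0=0$. The modulus and argument of \eqref{eq:ab} are
\begin{equation}
\label{eq:pinney}
R_j^2=c_jw_j^2\,(\cosh r_j+\sinh r_j\cos\chi_j),\qquad
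\frac{S_j}\hbar=\theta_j+\arg a_j+\sum_{n\ge1}\frac{(-\tanh\frac{r_j}2)^n}{n}\sin n\chi_j .
\end{equation}
These are Pinney's formula and its phase, and they involve a different envelope at each energy. By \eqref{eq:hyp}, however, $|\ln(w_j^2/w_m^2)|\le\eta$. For all depths, all currents and all $x\ge0$, it follows that
\begin{equation}
\label{eq:amp}
\boxed{\;e^{-\eta}\le\frac{R_j^2}{c_j\,w_m^2\,(\cosh r_j+\sinh r_j\cos\chi_j)}\le e^{\eta}.\;}
\end{equation}

A version of \eqref{eq:amp} holds with no regularity at all. Draw the energies as in Section~3.2, with $\lambda_0\in\Sigma$ and $N=M(\lambda_0)$, and fix a tolerance $\eta_0>0$. By \eqref{eq:upper}, the triangle inequality and Chebyshev's inequality,
\begin{equation}
\label{eq:prob}
\sup_{x\ge0}\ \operatorname{Prob}\Bigl\{p\bigl(M_x(\lambda_j),M_x(\lambda_m)\bigr)>\tanh\frac{\eta_0}2\Bigr\}\le\frac{4\,(1-\av t^2)}{\tanh^2(\eta_0/2)} .
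\end{equation}
Outside this event both energies lie in $\Sigma$, and \eqref{eq:amp} holds at $x$ with $\eta_0$ in place of $\eta$. The right side tends to zero with $\gamma$ for almost every $\lambda_0\in\Sigma$.

To compare the carrier phases, write $d=d(M_x(\lambda_j),M_x(\lambda_m))$ and $Y=M_x(\lambda_j)-\overline{M_x(\lambda_m)}$. The Wronskian
\[
W=\bar\varphi_m\varphi_j'-\bar\varphi_m'\varphi_j=\varphi_j\bar\varphi_mY
\]
never vanishes, and $W'=-\delta_j\varphi_j\bar\varphi_m$. Hence $W'/W=-\delta_j/Y$. Taking imaginary parts and using \eqref{eq:hyp} gives the exact relation
\begin{equation}
\label{eq:exactphase}
(\theta_j-\theta_m+\nu)'=\delta_j\,\frac{w_j^2+w_m^2}{4\cosh^2(d/2)},\qquad \nu=\arg(-iY)\in\Bigl(-\frac\pi2,\frac\pi2\Bigr).
\end{equation}
By \eqref{eq:hyp}, $\cos\nu=\im Y/|Y|\ge1/\cosh(d/2)$, and so $|\nu|\le d/2$. Moreover $e^{-d}\le w_j^2/w_m^2\le e^d$, and
\[
\frac{1+e^{\pm d}}{2\cosh^2(d/2)}=1\pm\tanh\frac d2 .
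\]
The right side of \eqref{eq:exactphase} therefore equals $\delta_jw_m^2/2$ with relative error at most $\eta/2$. Integration gives, for all $x\ge0$,
\begin{equation}
\label{eq:phase}
\boxed{\;\bigl|\theta_j-\theta_m-\delta_j\tau\bigr|\le\eta\Bigl(1+\frac{\delta\tau}2\Bigr),\qquad \tau(x)=\frac12\int_0^xw_m^2\,d\xi .\;}
\end{equation}
Here $\delta_j\tau=(E_j-E_m)\mathcal T/\hbar$, where $\mathcal T=2m\tau/\hbar$ is the time a Bohmian particle on the mean carrier takes to travel from $0$ to $x$. The beat phase is thus set by the Bohmian transit time. Its relative error remains $O(\eta)$ however many beats have occurred.

The same envelope serves any number of branches whose carriers stay within $\eta$ of $\varphi_m$. From \eqref{eq:ab} and $|w_m/w_j-1|\le e^{\eta/2}-1$,
\begin{equation}
\label{eq:sum}
\Bigl|\sum_j\psi_j-w_m\sum_j\sqrt{c_j}\,\bigl(a_je^{i\theta_j}+b_je^{-i\theta_j}\bigr)\Bigr|\le\bigl(e^{\eta/2}-1\bigr)\sum_jR_j .
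\end{equation}
On the whole half-line, the superposition is therefore a single Ermakov--Pinney amplitude multiplying a linear sum with constant coefficients and two lines per branch.

\subsection{Size of the difference amplitude}

The ratio $\rho/R_m$ of \cite{Kumar} is $(R_1-R_2)/(R_1+R_2)=\tanh(L/4)$, where $L=\ln(R_1^2/R_2^2)$. Put
\[
\Lambda=r_1+r_2+|\ln(c_1/c_2)|,\qquad r=\max(r_1,r_2),
\]
and suppose that $\delta>0$ and $\eta<2$. The bracket in \eqref{eq:amp} lies between $e^{-r_j}$ and $e^{r_j}$, so $|L|\le\Lambda+2\eta$. By \eqref{eq:phase}, the two modulations eventually fall into antiphase, and this bound is then nearly reached (Appendix~\ref{app:size}). The result is
\begin{equation}
\label{eq:size}
\boxed{\;\Bigl|\,\sup_{x\ge0}\frac{|R_1-R_2|}{R_1+R_2}-\tanh\frac\Lambda4\,\Bigr|\le\frac\eta2+\frac{\pi^2}4\,e^{2r}\bigl(e^{2\eta}-1\bigr)^2 .\;}
\end{equation}
Under \eqref{eq:holder} or \eqref{eq:lip}, and for bounded depths, the error vanishes with the detuning. The main term depends on the potential only through the depths. Thus, at small nonzero detuning, $|\rho|\ll R_m$ holds everywhere precisely when both depths and the relative current mismatch are small.

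\section{Constant, periodic and irregular potentials}
\label{sec:ex}

\subsection{Constant potential}

Here $M(\lambda)=ik$ and $\varphi=k^{-1/2}e^{ikx}$, with $k=\sqrt{\lambda-q}$. The branch \eqref{eq:eps} has depth $r=\frac12|\ln(1+\varepsilon)|$, and \eqref{eq:ab} reads
\[
\psi=\sqrt A\,\Bigl[\frac{1+\sqrt{1+\varepsilon}}2\,e^{ikx}+\frac{1-\sqrt{1+\varepsilon}}2\,e^{-ikx}\Bigr].
\]
In \cite{Kumar}, the coefficient of $\sqrt A\,e^{i(2n+1)kx}$ is $(1+\varepsilon/4-n)J_n(\varepsilon/4)$. For $n=0$ and $n=-1$ this agrees with the exact value to first order. The other coefficients are $O(\varepsilon^2)$ and arise from truncation; their exact values are zero.

For two such branches with equal currents, the main term of \eqref{eq:size} is
\[
\frac{|\sqrt{1+\varepsilon}-1|}{\sqrt{1+\varepsilon}+1}=\frac{|\varepsilon|}4+O(\varepsilon^2).
\]
The growth predicted by the truncated Hill equation saturates at this level.

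\subsection{Periodic and irregular potentials}

Inside a band of a periodic potential, $M$ is real-analytic with positive imaginary part, and the carrier is the Bloch wave. All of Section~\ref{sec:mod} then holds with $\eta=O(\delta)$.

The same order is obtained where no Floquet or short-range scattering theory applies. Add to the free spectral measure any finite positive measure whose support is compact and disjoint from the closure of an interval $J\subset(0,\infty)$. The added measure may be singular continuous or dense pure point. By the Gelfand--Levitan theorem \cite{GL}, the sum is the spectral measure of a potential. Its Weyl function differs from $i\sqrt\zeta$ by a function that is real and analytic on $J$, so \eqref{eq:lip} applies.

Some regularity is needed for pointwise bounds. Avila \cite[Theorem~3]{Avila} constructed bounded ergodic potentials on the line with purely absolutely continuous spectrum, for which all nontrivial solutions are unbounded at almost every energy in the spectrum. For almost every realisation, the two half-lines have the same $\Sigma$ up to null sets \cite{Kotani}. After a reflection if necessary, a positive-measure set of $\lambda_m\in\Sigma$ therefore has solutions unbounded on $[0,\infty)$. Appendix~\ref{app:avila} shows that, for each such $\lambda_m$,
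\begin{equation}
\label{eq:avila}
\sup_{x\ge0}d\bigl(M_x(\lambda),M_x(\lambda_m)\bigr)=\infty\qquad\text{for almost every }\lambda\in\Sigma .
\end{equation}
Hence the averaged bounds \eqref{eq:upper} and \eqref{eq:prob} cannot be upgraded to a bound on $\eta$ for general potentials, even bounded ones.

\section{Summary}
\label{sec:sum}

Carriers depend analytically on the energy in the upper half-plane, while launched branches do so in the lower half-plane. At real energies their hyperbolic distance does not depend on position. These two facts transfer information about the Weyl function at the origin to every $x$, with constants that do not grow.

The results concern one dimension and branches with nonzero current. For a general potential they are averaged over the energy. The estimates at fixed detuning require a small carrier mismatch, which we have established under local H\"older regularity of the Weyl function.

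\section{Conclusions}
\label{sec:con}

The first-order, weak-modulation construction of \cite{Kumar} has been replaced by the following results.

(i) Exact hierarchy. Two extra terms and one auxiliary equation make the Hill reduction exact for any potential and detuning.

(ii) Coherence criterion. The dispersion obeys the two-sided bound \eqref{eq:main}. At almost every energy in $\Sigma$ the carrier is the unique coherent branch, and at almost every other energy there is none.

(iii) Uniform modulation. Local regularity of the Weyl function gives a common envelope on the whole half-line, with an error of optimal order in the detuning. The beat phase follows the Bohmian transit time.

(iv) Difference amplitude. Under the same regularity, its maximal relative size at small nonzero detuning approaches $\tanh\frac14\bigl(r_1+r_2+|\ln(c_1/c_2)|\bigr)$.

(v) Sharpness. The two bounds in \eqref{eq:main} coincide in the narrow-line limit, and the pointwise bounds fail for some bounded potentials.

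\appendix
\section{Supporting calculations}

\subsection{The hierarchy and its truncation}
\label{app:hier}

Let a dot denote $R_m^2\,d/dx$. For any function $F$,
\begin{equation}
\label{eq:dot}
\Bigl(R_m^2\frac d{dx}\Bigr)^2\frac F{R_m}=R_m^2\,(R_mF''-R_m''F).
\end{equation}
Put $u=R_j/R_m$ and $v=\rho_j/R_m=(u^2-1)/2$. Equations \eqref{eq:EP} and \eqref{eq:dot} give
\[
\ddot u+c^2u-\frac{c_j^2}{u^3}=-\delta_jR_m^4u,\qquad I_j=\dot u^2+\Bigl(cu-\frac{c_j}u\Bigr)^2 .
\]
Hence $\dot I_j=-2\delta_jR_m^4u\dot u=-2\delta_jR_m^4\dot v$, which is the second line of \eqref{eq:hier}. Next,
\[
\ddot v=\dot u^2+u\ddot u=I_j+2c(c_j-c)-4c^2v-\delta_jR_m^4(1+2v).
\]
By \eqref{eq:dot}, we also have $\ddot v=R_m^3\,[\rho_j''+(\lambda_m-q-c^2/R_m^4)\rho_j]$. Equating the two expressions gives the first line of \eqref{eq:hier}.

In these variables, the truncated equation is $\ddot v+4c^2v=c(c_1-c_2)-\delta R_m^4$. It implies
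\[
\frac d{dx}\Bigl[\Bigl(\dot v-2icv-\frac{c_1-c_2}{2i}\Bigr)e^{2iS_m/\hbar}\Bigr]=-\delta\,\psi_m^2 .
\]
For \eqref{eq:eps}, the spatial mean of $\psi_m^2$ is $-A\varepsilon/2$. Thus $|\dot v-2icv|$ grows linearly when $\varepsilon\delta\ne0$. If $v$ were bounded, then $\ddot v$ and hence $\dot v$ would be bounded as well. So $v$ and $\rho=R_mv$ are unbounded.

\subsection{The linear bound on the carrier mismatch}
\label{app:lip}

Choose $\ell>0$ so that the closed $\ell$-neighbourhood of $J_0$ lies in $J$. On this neighbourhood let $\im M\ge\mu>0$ and $|M'|\le B$ with $B>0$, and let $B_\alpha$ be the H\"older constant of $M'$. Put $u_0=\mu/(2B)$. For $s\in J_0$ define
\[
N(s+u)=M(s)+M'(s)\,\frac{u}{1+iu/u_0}.
\]
The only pole is at $u=iu_0$. For $\im u\le0$, the fraction has modulus $u_0|u|/|u-iu_0|\le u_0$. Hence $\im N\ge\mu/2$ there, and $N$ may be used in \eqref{eq:grad}.

For real $u$ with $|u|\le\ell$,
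\[
p\bigl(M(s+u),N(s+u)\bigr)\le\frac1\mu\Bigl(B_\alpha|u|^{1+\alpha}+\frac{Bu^2}{u_0}\Bigr),
\]
and elsewhere $p\le1$. At $\zeta=s+iy$ we have $|s+u-\zeta|\ge|u|$. The right side of \eqref{eq:grad} is therefore at most
\[
K=\frac4\pi\Bigl[\frac{B_\alpha\ell^\alpha}{\mu\alpha}+\frac{2B^2\ell}{\mu^2}+\frac1\ell\Bigr].
\]
Integrating from $\lambda_m+iy$ to $\lambda_j+iy$, and letting $y\to0$ at fixed $x$, proves \eqref{eq:lip}.

\subsection{The lower bound on the difference amplitude}
\label{app:size}

In the limit-point case not all solutions are square integrable. Since $\varphi_m$ and $\bar\varphi_m$ span the solutions, $\tau(x)\to\infty$. By \eqref{eq:phase},
\[
|\theta_1-\theta_2|\ge(2-\eta)\,\delta\tau-2\eta\to\infty .
\]
Both $\chi_j$ increase, and $\chi_2'/\chi_1'=w_1^2/w_2^2\in[e^{-2\eta},e^{2\eta}]$. Hence both tend to infinity. These facts are symmetric in the labels, so we may assume $c_1\ge c_2$.

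By continuity there is a point at which $\chi_2-\chi_1\equiv\pi\pmod{2\pi}$. Move forward from it until $\chi_1\equiv0$. The angle $\chi_1$ advances by at most $2\pi$, so at the new point
\[
\chi_2\equiv\pi+\beta,\qquad|\beta|\le2\pi(e^{2\eta}-1).
\]
There, the bracket in \eqref{eq:amp} equals $e^{r_1}$ for the first branch. For the second it equals
\[
\cosh r_2-\sinh r_2\cos\beta\le e^{-r_2}\bigl(1+\tfrac14e^{2r}\beta^2\bigr).
\]
Therefore $L\ge\Lambda-2\eta-\pi^2e^{2r}(e^{2\eta}-1)^2$ at this point. Together with $|L|\le\Lambda+2\eta$ and $0<\tanh'\le1$, this proves \eqref{eq:size}.

\subsection{Finite mismatch forces bounded solutions}
\label{app:avila}

Let $q$ be bounded and $\lambda_m\in\Sigma$. Suppose that the supremum in \eqref{eq:avila} is finite for a set of $\lambda\in\Sigma$ of positive measure. We show that all solutions at $\lambda_m$ are bounded.

Take $N=M(\lambda_m)$ and $Z=M_x(\lambda_m)$ in \eqref{eq:fg}. For $\lambda\in\Sigma$, the distance $d(N_x(\lambda),M_x(\lambda))$ is finite and independent of $x$. Hence there are $p_0<1$ and a fixed set of positive measure on which $|g|\le p_0$ for all $x$. The Poisson formula then gives $|g(i)|\le p_1<1$, with $p_1$ independent of $x$. Thus $M_x(\lambda_m)$ stays within a bounded hyperbolic distance of $N_x(-i)$.

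Let $\psi$ be the solution at energy $-i$ with $\psi(0)=1$ and $\psi'(0)=N$. Since $|\psi''|\le(\|q\|_\infty+1)|\psi|$, Sobolev's inequality gives a constant $K_0$ with $|\psi(x)|^2\le K_0\int_{x-1}^x|\psi|^2$ for $x\ge1$. By \eqref{eq:green},
\[
\im N_x(-i)\ge\frac1{|\psi(x)|^2}\int_0^x|\psi|^2\,d\xi\ge\frac1{K_0}.
\]
By \eqref{eq:hyp}, $w_m^{-2}=\im M_x(\lambda_m)$ is then bounded away from zero. So $\varphi_m$ is bounded, and with it every solution at $\lambda_m$.

\end{document}
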